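\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\La}{\Lambda}
\newcommand{\Laff}{\Lambda^{\mathrm{aff}}(1|1)}
\newcommand{\Inv}{\mathrm{S}(\widehat{\mathfrak{g}}_-)^{\mathfrak{g}[t]}}
\newcommand{\wh}{\widehat}
\newcommand{\de}{\delta}
\newcommand{\di}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
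\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthma}{Theorem A}
\newtheorem*{mthmb}{Theorem B}
\newtheorem*{mthmc}{Theorem C}

\begin{document}

\title{\Large\bf A short proof of the Molev--Mukhin theorem\\
on the vacuum module for $\gl(1|1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorems of Molev and Mukhin on the
center of the affine vertex algebra of $\gl(1|1)$ at the critical level, its
classical limit and its Hilbert--Poincar\'e series. We pass to the dual space,
where the affine supersymmetric polynomials are described by a linear
recurrence, and deduce the same recurrence from one coefficient of the
invariance equations. The argument also proves their conjectured cancellation
criterion for affine supersymmetric polynomials.
\end{abstract}

\section{Introduction}\label{sec:int}

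For a simple Lie algebra $\g$, the center $\z(\wh\g)$ of the affine vertex
algebra at the critical level is a polynomial algebra, by the Feigin--Frenkel
theorem \cite{ff}, \cite{f}. For Lie superalgebras the center need not be
freely generated. Molev and Ragoucy \cite{mr} found three families of central
elements for $\g=\gl(m|n)$ and conjectured that any one of them, together with
its derivatives, generates $\z(\wh\g)$. Molev and Mukhin \cite{mm} proved this
for $\gl(1|1)$. They built a basis of the invariants in the classical limit,
using Schur polynomial expansions and an analysis of leading terms, and then
expressed this basis through the generators.

A second description of the center for $\gl(1|1)$ is due to Adamovi\'c
\cite{a}. It comes from a free field realization, the boson--fermion
correspondence and spectral flow. It gives the Hilbert--Poincar\'e series of
the center and generators in terms of the free fields, but does not treat the
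vectors of \cite{mr}, the classical invariants or the affine supersymmetric
polynomials. The conjecture has since been proved for $\gl(2|1)$ by Adamovi\'c
and Nakatsuka \cite{an} and for $\gl(n|1)$ by Adamovi\'c, Feigin and Nakatsuka
\cite{afn}. Both papers use $\mathcal W$-superalgebras and take the case
$\gl(1|1)$ as known.

Here we prove all three main theorems of \cite{mm} by linear algebra in
polynomial rings. We need neither a basis of invariants nor a free field
realization.

\subsection{Segal--Sugawara vectors for $\gl(1|1)$}

From now on $\g=\gl(1|1)$. Put $\bar 1=0$ and $\bar 2=1$. The Lie superalgebra
$\wh\g=\g[t,t^{-1}]\oplus\CC K$ is spanned by an even central element $K$ and
elements $E_{ij}[r]=E_{ij}t^r$ of parity $\bi+\bj$, with
\begin{multline}\label{comm}
\big[E_{ij}[r],E_{kl}[s]\big]=\de_{kj}E_{il}[r+s]
-(-1)^{(\bi+\bj)(\bar k+\bar l)}\de_{il}E_{kj}[r+s]\\
+(-1)^{\bi+\bar k}\,r\,\de_{r,-s}\,\de_{ij}\de_{kl}K.
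\end{multline}
Let $V_{\rm cri}(\g)$ be the $\wh\g$-module induced from the one-dimensional
module on which $\g[t]$ acts by zero and $K$ by $1$. We identify it with
$\U(\wh\g_-)$, where $\wh\g_-=t^{-1}\g[t^{-1}]$. The {\em Segal--Sugawara
vectors} are the elements of
\[
\z(\wh\g)=\{S\in V_{\rm cri}(\g)\mid \g[t]\,S=0\}.
\]
It is standard that they form a commutative subalgebra of $\U(\wh\g_-)$, stable
under the derivation $T\colon E_{ij}[r]\mapsto -rE_{ij}[r-1]$.

Adjoin to $\U(\wh\g_-)$ an even element $\tau$ with $[\tau,S]=T(S)$, and set
\[
Z=\begin{bmatrix}\tau+E_{11}[-1]&E_{12}[-1]\\
-E_{21}[-1]&\tau-E_{22}[-1]\end{bmatrix}.
\]
We view $Z$ as the tensor $\sum (-1)^{\bi\bj+\bj}e_{ij}\otimes Z_{ij}$, where
$e_{ij}\in\End\CC^{1|1}$ are the matrix units. Let $Z_1,\dots,Z_k$ be its
copies acting in the factors of $(\CC^{1|1})^{\otimes k}$, and let $A_k$ and
$H_k$ be the idempotent antisymmetrizer and symmetrizer on this superspace.
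Write the supertraces
\begin{equation}\label{ss}
\str Z^k,\qquad \str_{1,\dots,k}A_kZ_1\dots Z_k,\qquad
\str_{1,\dots,k}H_kZ_1\dots Z_k
\end{equation}
as polynomials in $\tau$ with coefficients on the left, and denote their
constant terms by $s_{kk}$, $b_{kk}$ and $h_{kk}$, respectively. By
\cite[Sec.~3.1]{mr}, these elements lie in $\z(\wh\g)$ for all $k\geqslant1$.
Apart from textbook material, this is the only result that we quote, and it is
used only for Theorem~A.

\subsection{Main results}

The following three theorems are those of \cite{mm}.

\begin{mthma}
The algebra $\z(\wh\g)$ is generated by the elements $T^rh_{kk}$ with
$r\geqslant0$ and $k\geqslant1$. The same holds with $s_{kk}$ or $b_{kk}$ in
place of $h_{kk}$.
\end{mthma}

The adjoint action of $\g[t]$ on $\g[t,t^{-1}]/\g[t]\cong\wh\g_-$ extends by
derivations to the symmetric algebra $\Sr(\wh\g_-)$, which we grade by
$\deg E_{ij}[-r-1]=r+1$. Let $\Pc$ be the algebra of polynomials in
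$u_r=E_{11}[-r-1]$ and $v_r=E_{22}[-r-1]$, $r\geqslant0$. The {\em Chevalley
projection} $\vs\colon\Sr(\wh\g_-)\to\Pc$ sets all odd generators equal to
zero.

A polynomial $f(u,v)$ is {\em supersymmetric} if $f(u,-u)$ is constant. Such
polynomials form an algebra $\La(1|1)$. Write $u(z)=\sum_{r\geqslant0}u_rz^r$,
and likewise for other sequences. The algebra $\Laff\subset\Pc$ of {\em affine
supersymmetric polynomials} is generated by the coefficients of all series
$f(u(z),v(z))$ with $f\in\La(1|1)$.

\begin{mthmb}
The map $\vs$ restricts to an isomorphism of graded algebras $\Inv\to\Laff$.
\end{mthmb}

A plane partition {\em over the $(1,1)$-hook} is one whose nonzero entries all
lie in the first row or the first column. Put $(q)_k=\prod_{i=1}^k(1-q^i)$ for
$0\leqslant k\leqslant\infty$.

\begin{mthmc}
The Hilbert--Poincar\'e series of $\Laff$ counts the plane partitions over the
$(1,1)$-hook by the sum of their entries. It equals
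\begin{equation}\label{hp}
\sum_{k=0}^\infty\frac{q^k}{(q)_k^2}
=\frac1{(q)_\infty}\sum_{j=0}^\infty\frac{q^{j^2+j}}{(q)_j^2}
=\frac1{(q)_\infty^2}\sum_{j=0}^\infty(-1)^jq^{\frac{j^2+j}2}.
\end{equation}
\end{mthmc}

The difficulty lies in showing that $\vs$ takes every invariant into $\Laff$.
We fix the degree $k$ in the variables $u_r+v_r$ and realize the dual of this
part of $\Pc$ by polynomials in $p_0,p_1,\dots$ whose coefficients are
symmetric in $z_1,\dots,z_k$. The annihilator of $\Laff$ is then generated by
the linear recurrence for the $p_j$ with characteristic roots $z_1,\dots,z_k$
(Lemma~\ref{lem:ann}). Invariance allows us to replace $p_j$ by $z_k^j$, which
solves this recurrence (Proposition~\ref{prop:key}). The same description
gives the first series in \eqref{hp} directly.

From \cite{mm} we keep the coordinates, the invariants of Lemma~\ref{lem:gen}
and the reduction of Theorem~A to the classical limit, for which see also
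\cite[Chap.~3]{f}. A Vandermonde system occurs in \cite[Sec.~2]{mm} too. It is
solved explicitly there, while we only need it to be nondegenerate. The
realization of graded duals by symmetric polynomials goes back to Feigin and
Stoyanovskii \cite{sf}; see \cite{dfmm} for its use in the study of arc spaces.

\section{Invariants in the classical limit}\label{sec:inv}

For $r\geqslant0$ put
\[
a_r=u_r,\qquad c_r=u_r+v_r,\qquad \vp_r=E_{21}[-r-1],\qquad
\psi_r=E_{12}[-r-1].
\]
Then $\Pc$ is the algebra of polynomials in the $a_r$ and $c_r$, and
$\Sr(\wh\g_-)$ is the exterior algebra over $\Pc$ in the $\vp_r$ and $\psi_r$.
Write $\di_r=\di/\di a_r$, and let $\di_{\vp_r}$ and $\di_{\psi_r}$ be the left
derivatives. By \eqref{comm}, the action of $\g[t]$ is given for $j\geqslant0$
by
\begin{equation}\label{act}
\begin{gathered}
E_{12}[j]=\sum_{r\geqslant0}\big(c_r\di_{\vp_{r+j}}-\psi_r\di_{r+j}\big),\qquad
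E_{21}[j]=\sum_{r\geqslant0}\big(c_r\di_{\psi_{r+j}}+\vp_r\di_{r+j}\big),\\
E_{11}[j]=-E_{22}[j]
=\sum_{r\geqslant0}\big(\psi_r\di_{\psi_{r+j}}-\vp_r\di_{\vp_{r+j}}\big).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:inj}
The map $\vs$ is injective on $\Inv$.
\end{lem}

\begin{proof}
Let $I\ne0$ be an invariant, and let $I'$ be its nonzero component of lowest
degree in the odd variables. The operators $c_r\di_{\vp_{r+j}}$ lower this
degree and the operators $\psi_r\di_{r+j}$ raise it. Hence $E_{12}[j]I=0$ gives
$\sum_rc_r\di_{\vp_{r+j}}I'=0$ for all $j$. If some $\vp_j$ occurred in $I'$,
then for the largest such $j$ we would get $c_0\di_{\vp_j}I'=0$, which is
impossible. Using $E_{21}[j]$ we see in the same way that no $\psi_j$ occurs.
Thus $\vs(I)=I'\ne0$.
\end{proof}

\begin{lem}\label{lem:grad}
Let $P=\vs(I)$ with $I\in\Inv$. There are $Q_0,Q_1,\ldots\in\Pc$, almost all
zero, such that
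\begin{equation}\label{grad}
\di_jP=\sum_{r\geqslant0}c_r\,Q_{r+j}\qquad\text{for all}\quad j\geqslant0.
\end{equation}
\end{lem}

\begin{proof}
Let $Q_r\in\Pc$ be the coefficient of the monomial $\vp_r\psi_0$ in $I$, and
take the coefficient of the monomial $\psi_0$ in the equation $E_{12}[j]I=0$.
\end{proof}

\begin{lem}\label{lem:gen}
All coefficients of the series $\big(c(z)+x\,\vp(z)\psi(z)\big)e^{xa(z)}$ in
$x$ and $z$ are invariants.
\end{lem}

\begin{proof}
We omit the argument $z$. By \eqref{act}, the operators $E_{12}[j]$ and
$E_{21}[j]$ send the series to
\[
xz^j\big(c\psi-(c+x\vp\psi)\psi\big)e^{xa}\qquad\text{and}\qquad
xz^j\big({-c\vp}+(c+x\vp\psi)\vp\big)e^{xa}.
\]
Both vanish because $\vp^2=\psi^2=0$. The operators $E_{ii}[j]$ annihilate $a$,
$c$ and $\vp\psi$.
\end{proof}

\section{Affine supersymmetric polynomials}\label{sec:asp}

In the variables $a=u$ and $c=u+v$ we have $\La(1|1)=\CC+c\,\CC[a,c]$, and this
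algebra is generated by the monomials $ca^m$ with $m\geqslant0$. So $\Laff$ is
generated by the coefficients of $c(z)e^{xa(z)}$. In particular,
Lemma~\ref{lem:gen} gives
\begin{equation}\label{incl}
\Laff\subset\vs\big(\Inv\big).
\end{equation}
Let $\Pc_k\subset\Pc$ be spanned by the monomials with exactly $k$ factors of
the form $c_r$. Then $\Laff=\bigoplus_{k\geqslant0}\La_k$, where
$\La_k\subset\Pc_k$ is the span of the coefficients of
\begin{equation}\label{G}
G_k=\prod_{i=1}^kc(z_i)\,e^{x_ia(z_i)}
=c(z_1)\dots c(z_k)\prod_{j\geqslant0}
\exp\Big(a_j\big(x_1z_1^j+\dots+x_kz_k^j\big)\Big).
\end{equation}
These coefficients are homogeneous, so $\La_k$ is a graded subspace.

Introduce the graded algebra
\[
\Rc_k=\CC[z_1,\dots,z_k]^{\Sym_k}\otimes\CC[p_0,p_1,\dots],\qquad
\deg z_i=1,\quad\deg p_j=j+1,
\]
and pair $\Pc_k$ with $\Rc_k$ by the rule
\begin{equation}\label{pair}
\Big\langle c_{r_1}\dots c_{r_k}\prod_j\frac{a_j^{m_j}}{m_j!},\,F\Big\rangle
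=\text{the coefficient of}\ \ z_1^{r_1}\dots z_k^{r_k}\prod_jp_j^{m_j}\ \
\text{in}\ F.
\end{equation}
The order of $r_1,\dots,r_k$ does not matter, as $F$ is symmetric. The
monomials on the left are dual to the basis of $\Rc_k$ formed by the products
of a monomial symmetric polynomial and a monomial in the $p_j$. The pairing
therefore identifies the component of degree $N+k$ of $\Pc_k$ with the dual of
the finite-dimensional component of degree $N$ of $\Rc_k$.

Let $e_i$ be the elementary symmetric polynomials in $z_1,\dots,z_k$, with
$e_0=1$, so that
\begin{equation}\label{root}
\sum_{i=0}^k(-1)^ie_i\,z_l^{k-i}=0\qquad\text{for}\quad l=1,\dots,k.
\end{equation}
Denote by $J_k$ the ideal of $\Rc_k$ generated by the elements
\[
\rho_j=\sum_{i=0}^k(-1)^ie_i\,p_{j+k-i},\qquad j\geqslant0.
\]

\begin{lem}\label{lem:ann}
The spaces $\La_k$ and $J_k$ are the annihilators of each other, and
$\Rc_k/J_k$ is the algebra of polynomials in $e_1,\dots,e_k,p_0,\dots,p_{k-1}$.
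\end{lem}

\begin{proof}
Let $\theta\colon\Rc_k\to\CC[z_1,\dots,z_k,x_1,\dots,x_k]$ be the substitution
$p_j\mapsto x_1z_1^j+\dots+x_kz_k^j$. By \eqref{G} and \eqref{pair} we have
$\langle G_k,F\rangle=\theta(F)$, where the pairing is applied to each
coefficient of $G_k$. So the annihilator of $\La_k$ is $\ker\theta$.

By \eqref{root}, we have $J_k\subset\ker\theta$. The relations $\rho_j=0$
eliminate $p_k,p_{k+1},\dots$ in turn, so that
\[
\Rc_k=J_k+\CC[e_1,\dots,e_k,p_0,\dots,p_{k-1}].
\]
The map $\theta$ is injective on the second summand. Indeed, the Vandermonde
determinant is nonzero, and so $\theta(p_0),\dots,\theta(p_{k-1})$ are
independent linear forms in $x_1,\dots,x_k$ over the field
$\CC(z_1,\dots,z_k)$. Hence the sum is direct and $\ker\theta=J_k$. Taking
annihilators in each degree, we find that $\La_k$ is the annihilator of $J_k$.
\end{proof}

\begin{prop}\label{prop:key}
If $P\in\Pc$ satisfies \eqref{grad} for some $Q_r\in\Pc$, almost all zero, then
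$P\in\Laff$.
\end{prop}

\begin{proof}
Separating the terms of \eqref{grad} by the number of factors $c_r$, we may
assume that $P\in\Pc_k$ and $Q_r\in\Pc_{k-1}$, where $\Pc_{-1}=0$. If $k=0$,
then all $\di_jP$ vanish and $P$ is a constant. Let $k\geqslant1$. Write
elements of $\Rc_{k-1}[z_k]\supset\Rc_k$ as $F=\sum_rF_rz_k^r$ with
$F_r\in\Rc_{k-1}$, and define a linear functional on $\Rc_{k-1}[z_k]$ by
\[
\ell(F)=\sum_r\langle Q_r,F_r\rangle.
\]
For $F\in\Rc_k$ and $Q\in\Pc_{k-1}$, the definition \eqref{pair} gives
$\langle P,p_jF\rangle=\langle\di_jP,F\rangle$ and
$\langle c_rQ,F\rangle=\langle Q,F_r\rangle$. So \eqref{grad} yields
\[
\langle P,p_jF\rangle=\sum_r\langle Q_{r+j},F_r\rangle=\ell\big(z_k^jF\big)
\]
for all $j\geqslant0$ and $F\in\Rc_k$. Applying this to the elements $e_iF$ and
using \eqref{root}, we get
\[
\langle P,\rho_jF\rangle
=\ell\Big(z_k^jF\sum_{i=0}^k(-1)^ie_i\,z_k^{k-i}\Big)=0.
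\]
Thus $P$ annihilates $J_k$, and $P\in\La_k$ by Lemma~\ref{lem:ann}.
\end{proof}

\subsection{Cancellation criterion}

The next corollary confirms \cite[Conjecture~3.5]{mm}. It is not needed for
Theorems A, B and~C. Define $d_j\in\Pc[c_0^{-1}]$ by $d(z)=c(z)^{-1}$, and put
$\Dc=\sum_jd_j\di_j$.

\begin{cor}
An element $P\in\Pc$ lies in $\Laff$ if and only if $\Dc P\in\Pc$.
\end{cor}

\begin{proof}
If $P\in\Laff$, then \eqref{grad} holds by \eqref{incl} and
Lemma~\ref{lem:grad}, and so $\Dc P=Q_0\in\Pc$. For the converse, by
Proposition~\ref{prop:key} it suffices to prove the following. If $f_j\in\Pc$
vanish for $j>n$ and $\sum_jd_jf_j\in\Pc$, then $f_j=\sum_rc_rQ_{r+j}$ for some
$Q_r\in\Pc$, almost all zero.

We use induction on $n$, the case $n=-1$ being trivial. The identity
\[
c_0\,d(c_0z)=(1+c_1z+c_0c_2z^2+c_0^2c_3z^3+\cdots)^{-1}
\]
shows that $c_0^{j+1}d_j$ is a polynomial congruent to $(-c_1)^j$ modulo $c_0$.
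Multiplying $\sum_jd_jf_j$ by $c_0^{n+1}$, we see that $c_0$ divides
$c_1^nf_n$. Hence $f_n=c_0g$ with $g\in\Pc$. Replace $f_j$ by $f_j-c_{n-j}g$
for $j\leqslant n$. This makes $f_n$ zero and subtracts $\de_{n0}\,g$ from
$\sum_jd_jf_j$. Now apply the induction hypothesis and add $g$ to $Q_n$.
\end{proof}

\section{Chevalley isomorphism and generators of the center}\label{sec:ch}

\begin{proof}[Proof of Theorem B]
The homomorphism $\vs$ preserves the grading, and it is injective on $\Inv$ by
Lemma~\ref{lem:inj}. The image of $\Inv$ contains $\Laff$ by \eqref{incl}. It
is contained in $\Laff$ by Lemma~\ref{lem:grad} and Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\U_n\subset\U(\wh\g_-)$ be spanned by the products of at most $n$ elements
of $\wh\g_-$. This filtration is preserved by $T$ and by $\g[t]$, and the
associated graded $\g[t]$-module is $\Sr(\wh\g_-)$. So the class
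$\bar S\in\U_n/\U_{n-1}$ of any $S\in\z(\wh\g)\cap\U_n$ is an invariant.

Each term of \eqref{ss} which involves $\tau$ has fewer than $k$ factors from
$\wh\g_-$, and moving $\tau$ to the right does not increase their number. Hence
$s_{kk}$, $b_{kk}$ and $h_{kk}$ lie in $\U_k$, and their classes are found by
evaluating \eqref{ss} in $\Sr(\wh\g_-)$ with $\tau=0$. The projection $\vs$
then replaces $Z$ by $\diag(u,-v)$, where we identify $u=u_0$ and $v=v_0$. Let
$\xi$ and $\eta$ be the even and odd basis vectors of $\CC^{1|1}$. The $k$-th
exterior power of this superspace has the basis $\eta^k,\ \xi\eta^{k-1}$, and
the $k$-th symmetric power has the basis $\xi^k,\ \xi^{k-1}\eta$. Taking
supertraces, we obtain
\begin{align*}
\vs(\bar s_{kk})&=u^k-(-v)^k=a^k-(a-c)^k,\\
\vs(\bar b_{kk})&=v^k+uv^{k-1}=c\,(c-a)^{k-1},\\
\vs(\bar h_{kk})&=u^k+u^{k-1}v=c\,a^{k-1}.
\end{align*}

Let $\{w_k\}$ be any of the families $\{s_{kk}\}$, $\{b_{kk}\}$, $\{h_{kk}\}$,
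and put $f_k=\vs(\bar w_k)$. In each case $f_k$ is a nonzero multiple of
$ca^{k-1}$ plus a linear combination of the products $c^i\cdot ca^{k-1-i}$ with
$1\leqslant i\leqslant k-1$. By induction, $ca^{k-1}$ is a polynomial in
$f_1,\dots,f_k$, so the $f_k$ generate $\La(1|1)$. The derivation $T$ commutes
with $\vs$, and $e^{zT}f_k(u,v)=f_k(u(z),v(z))$. Therefore the elements
$\vs(T^r\bar w_k)$ generate $\Laff$. By Theorem~B, the elements $T^r\bar w_k$
generate $\Inv$, which also recovers \cite[Theorem~2.1]{mm}.

Now take $S\in\z(\wh\g)\cap\U_n$. Its class $\bar S$ is a linear combination of
products of the form $(T^{r_1}\bar w_{k_1})\dots(T^{r_m}\bar w_{k_m})$ with
$k_1+\dots+k_m=n$. Subtracting from $S$ the same combination without the bars
leaves an element of $\z(\wh\g)\cap\U_{n-1}$. The theorem follows by induction
on $n$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{lem:ann}, the space $\La_k$ is the graded dual of the polynomial
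algebra $\CC[e_1,\dots,e_k,p_0,\dots,p_{k-1}]$, with degrees shifted by $k$.
This algebra has two generators in each of the degrees $1,\dots,k$, so the
Hilbert--Poincar\'e series of $\La_k$ is $q^k/(q)_k^2$. The same series counts
the plane partitions over the $(1,1)$-hook with corner entry $k$, because the
rest of the first row and the rest of the first column are two arbitrary
partitions with parts at most $k$. Summing over $k$ gives the first series in
\eqref{hp}. Its other two forms are derived in the Appendix.
\end{proof}

\appendix

\section{Identities for the generating function}

The identities \eqref{hp} are classical; see \cite[Sec.~2.5]{s} and the remarks
in \cite[Sec.~2.3]{a}. We include proofs for completeness. Recall Euler's
formulas \cite[Corollary~2.2]{and}:
\[
\sum_{k\geqslant0}\frac{x^k}{(q)_k}=\prod_{i\geqslant0}(1-xq^i)^{-1},\qquad
\sum_{j\geqslant0}\frac{(-x)^jq^{\frac{j^2-j}2}}{(q)_j}
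=\prod_{i\geqslant0}(1-xq^i).
\]

Sort the partitions with at most $k$ parts by the side $j$ of the Durfee
square. To the right of the square lies a partition with at most $j$ parts, and
below it lies a partition inside a $(k-j)\times j$ rectangle. Thus
\[
\frac1{(q)_k}=\sum_{j=0}^k\frac{q^{j^2}}{(q)_j}\cdot
\frac{(q)_k}{(q)_j(q)_{k-j}}.
\]
Multiply by $q^k/(q)_k$ and sum over $k$. Since
$\sum_{k\geqslant j}q^k/(q)_{k-j}=q^j/(q)_\infty$, this gives the second series
in \eqref{hp}.

For the third series, use Euler's second formula with $x=q^{k+1}$ and then the
first with $x=q^{j+1}$:
\[
\sum_{k\geqslant0}\frac{q^k}{(q)_k}\cdot\frac{(q)_\infty}{(q)_k}
=\sum_{j\geqslant0}\frac{(-1)^jq^{\frac{j^2+j}2}}{(q)_j}
\sum_{k\geqslant0}\frac{q^{k(j+1)}}{(q)_k}
=\frac1{(q)_\infty}\sum_{j\geqslant0}(-1)^jq^{\frac{j^2+j}2}.
\]

\begin{thebibliography}{99}

\bibitem{a}
D. Adamovi\'c,
{\it A note on the affine vertex algebra associated to $\gl(1|1)$ at the
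critical level and its generalizations}, {\tt arXiv:1706.09143}.

\bibitem{afn}
D. Adamovi\'c, B. Feigin and S. Nakatsuka,
{\it Center of the affine $\gl_{n|1}$ at the critical level and
pseudo-differential operators}, {\tt arXiv:2601.21850}.

\bibitem{an}
D. Adamovi\'c and S. Nakatsuka,
{\it Center of affine $\mathfrak{sl}_{2|1}$ at the critical level},
{\tt arXiv:2412.04895}.

\bibitem{and}
G. E. Andrews,
{\it The Theory of Partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{dfmm}
I. Dumanski, E. Feigin, I. Makedonskyi and I. Makhlin,
{\it On reduced arc spaces of toric varieties}, {\tt arXiv:2208.10432}.

\bibitem{ff}
B. Feigin and E. Frenkel,
{\it Affine Kac--Moody algebras at the critical level and Gelfand--Dikii
algebras}, Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A (1992), 197--215.

\bibitem{f}
E. Frenkel,
{\it Langlands Correspondence for Loop Groups},
Cambridge University Press, Cambridge, 2007.

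\bibitem{mm}
A. I. Molev and E. E. Mukhin,
{\it Invariants of the vacuum module associated with the Lie superalgebra
$\gl(1|1)$}, {\tt arXiv:1502.03511}.

\bibitem{mr}
A. I. Molev and E. Ragoucy,
{\it The MacMahon Master Theorem for right quantum superalgebras and higher
Sugawara operators for $\wh\gl_{m|n}$},
Moscow Math. J. {\bf 14} (2014), 83--119; corrected version
{\tt arXiv:0911.3447v4}.

\bibitem{s}
R. P. Stanley,
{\it Enumerative Combinatorics}, Vol.~1, second edition,
Cambridge University Press, Cambridge, 2012.

\bibitem{sf}
A. V. Stoyanovskii and B. L. Feigin,
{\it Functional models of the representations of current algebras, and
semi-infinite Schubert cells}, Funct. Anal. Appl. {\bf 28} (1994), 55--72.

\end{thebibliography}

\end{document}
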